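\documentclass[12pt, twoside, leqno]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainthm}[theorem]{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\baselineskip=17pt

\title{Automatic continuity in countably compact and pseudocompact inverse semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
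\maketitle

\begin{abstract}
We prove that inversion is continuous in every inverse topological semigroup $S$ which is regular and countably compact, or pseudocompact. In the second case $\beta S$ is a compact topological inverse semigroup, although $S{\times}S$ need not be pseudocompact. Thus theorems of Pfister, Reznichenko and Comfort--Ross on groups hold for all inverse semigroups. For a regular countably compact inverse semigroup, separate continuity of multiplication already makes inversion continuous, and multiplication is then jointly continuous exactly when all $\mathcal R$-classes are closed. As an application, we show that a first-countable semigroup of this kind is compact if and only if it has no strictly monotone $\w_1$-sequence of idempotents.
\end{abstract}

\section{Introduction}

By a space we always mean a Hausdorff space, and the word \emph{regular} refers to the separation axiom. A space is \emph{countably compact} if every sequence in it has a cluster point, and \emph{pseudocompact} if it is Tychonoff and carries no unbounded continuous real-valued function. A semigroup with a topology is \emph{semitopological} if its multiplication is separately continuous, and \emph{topological} if its multiplication is jointly continuous.

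A semigroup $S$ is \emph{inverse} if for every $x\in S$ the equations $xyx=x$ and $yxy=y$ have exactly one common solution $y=x^{-1}$. Its idempotents then form a \emph{semilattice} $E(S)$, that is, a commutative semigroup of idempotents. We order it by putting $e\leq f$ when $ef=e$. A \emph{topological inverse semigroup} is an inverse topological semigroup in which the \emph{inversion} $x\mapsto x^{-1}$ is continuous.

For groups, compactness-like properties force the continuity of the operations. Ellis~\cite{Ellis} proved that a locally compact semitopological group is a topological group. Assuming jointly continuous multiplication, Pfister~\cite{Pfi} obtained the continuity of inversion in regular countably compact groups, and Reznichenko~\cite{Rez} in pseudocompact groups. In the countably compact case separate continuity is enough. This is due to Korovin~\cite{Kor} for Tychonoff groups and to Kenderov, Kortezov and Moors~\cite{KKM} for regular ones. By the theorem of Comfort and Ross~\cite{CR}, the Stone--\v{C}ech compactification $\beta G$ of a pseudocompact topological group $G$ is a topological group. These results lead to the following question.

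\begin{problem}\label{prob}
Let $S$ be an inverse topological semigroup which is regular and countably compact, or pseudocompact. Is inversion continuous in $S$? In the pseudocompact case, is $\beta S$ a topological inverse semigroup?
\end{problem}

The compact case goes back to Koch and Wallace~\cite{KW}. Banakh and Gutik~\cite{BG} proved that inversion is continuous if $S$ is countably compact and sequential. They also treated regular topologically periodic Clifford semigroups with countably compact square, where \emph{Clifford} means that $xx^{-1}=x^{-1}x$ for all $x$. Gutik, Pagon and Repov\v{s}~\cite{GPR} settled the case of Clifford semigroups with pseudocompact square. Primitive inverse semigroups were handled by Gutik and Pavlyk~\cite{GP} and by Gutik and Ravsky~\cite{GRa}. Recently Bardyla~\cite{Bar} removed the Clifford hypothesis from the results of~\cite{BG,GPR} just quoted, and showed that $\beta S$ is a topological inverse semigroup when $S{\times}S$ is pseudocompact.

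The assumptions on the square allow one to take limits of $x$ and $x^{-1}$ simultaneously. For semigroups in general they cannot be omitted: Banakh, Dimitrova and Gutik~\cite{BDG} found a pseudocompact topological semigroup which has a dense inverse subsemigroup and embeds into no compact topological semigroup. Our main result says that Problem~\ref{prob} nevertheless has a positive answer with no additional assumptions.

\begin{mainthm}\label{main}
Let $S$ be an inverse topological semigroup.
\begin{enumerate}[label=(\roman*)]
\item If $S$ is regular and countably compact, then $S$ is a topological inverse semigroup.
\item If $S$ is pseudocompact, then $S$ is a topological inverse semigroup, and its operations extend to $\beta S$, making $\beta S$ a compact topological inverse semigroup.
\end{enumerate}
\end{mainthm}

Comfort and Ross also proved that products of pseudocompact topological groups are pseudocompact. This fails already for semilattices (Example~\ref{square}), so assertion (ii) does not reduce to the case of a pseudocompact square.

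We derive Main Theorem~\ref{main} from three theorems about separately continuous multiplication. The first one strengthens assertion (i). As far as we know, it is new even for compact semigroups.

\begin{theorem}\label{inv}
Inversion is continuous in every regular countably compact inverse semitopological semigroup.
\end{theorem}

In contrast to groups, multiplication in such a semigroup may be discontinuous. An example is the one-point compactification of the discrete group $\mathbb Z$, in which the added point acts as a zero. The second theorem identifies the only obstruction. The \emph{$\mathcal R$-classes} of an inverse semigroup $S$ are the sets $R_e=\{x\in S: xx^{-1}=e\}$, $e\in E(S)$.

\begin{theorem}\label{joint}
Let $S$ be a regular countably compact inverse semitopological semigroup. Then the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $S$ is a topological inverse semigroup;
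\item all $\mathcal R$-classes of $S$ are closed;
\item the map $x\mapsto xx^{-1}$ is continuous.
\end{enumerate}
\end{theorem}

The $\mathcal R$-classes of a Clifford semigroup are its maximal subgroups, so we get a common generalization of two classical results: the compact case of Ellis' theorem, and Lawson's theorem that compact semitopological semilattices are topological (see~\cite{L1,L2}).

\begin{corollary}\label{clif}
A regular countably compact Clifford semitopological semigroup with closed maximal subgroups is a topological inverse semigroup. In particular, every regular countably compact semitopological semilattice is topological.
\end{corollary}

Compact semitopological Clifford semigroups were studied by Berglund~\cite{Ber} and Lawson~\cite{L2}, and we claim no novelty in that case. Osipov and Kazachenko~\cite{OK} extended Lawson's results on monoids and semilattices to certain pseudocompact spaces.

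Answering a question of Banakh and Pastukhova, Bardyla~\cite{Bar} proved that a compact topological semigroup with a dense inverse subsemigroup is inverse. The third theorem is a counterpart of this result for separately continuous multiplication.

\begin{theorem}\label{dense}
A compact semitopological semigroup with a dense pseudocompact inverse subsemigroup is inverse.
\end{theorem}

The paper~\cite{Bar} was motivated by Nyikos' problem on regular separable first-countable countably compact spaces, which are called \emph{Nyikos} spaces there. It asks which Nyikos topological semigroups are compact. It shows that the locally compact inverse ones are, and characterizes compactness of Tychonoff Nyikos topological semilattices by means of chains. Theorems~\ref{inv} and~\ref{joint} let us extend that characterization to all inverse semigroups, without separability, complete regularity or joint continuity.

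\begin{theorem}\label{compact}
Let $S$ be a regular first-countable countably compact inverse semitopological semigroup. Then the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $S$ is compact;
\item no closed subspace of $S$ is homeomorphic to the ordinal space $\w_1$;
\item $E(S)$ contains no strictly increasing and no strictly decreasing sequence of length $\w_1$;
\item $E(S)$ is compact.
\end{enumerate}
\end{theorem}

All our results are theorems of ZFC. Section~\ref{secdouble} develops a double limit technique which works in regular spaces. Sections~\ref{secinv}, \ref{secjoint} and~\ref{secchain} contain the proofs of Theorems~\ref{inv}, \ref{joint} and~\ref{compact}, respectively. In Section~\ref{secmain} we prove Theorem~\ref{dense} and Main Theorem~\ref{main}, and discuss the sharpness of the hypotheses.

\section{Double limits in countably compact semigroups}\label{secdouble}

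We take limits along ultrafilters. A \emph{family} $(x_i)$ is indexed by a set on which an ultrafilter has been fixed, and families occurring together share this ultrafilter. The expressions $x_i\to x$, $\lim_i$ and ``for almost all $i$'' refer to it. Every bounded family of reals has a limit, and a map is continuous if and only if it preserves limits of families.

A \emph{cluster point} of a sequence is a point lying in the closure of each of its tails. Equivalently, it is the limit of the sequence along some free ultrafilter on $\w$. Hence every statement about convergent families applies to a sequence together with any of its cluster points.

A regular countably compact space may have no nonconstant continuous real-valued functions. We use functions of small oscillation instead.

\begin{definition}
For a bounded function $f\colon X\to\R$ on a space $X$ put
$$\osc(f)=\sup_{x\in X}\ \inf_{U}\ \sup_{y\in U}|f(y)-f(x)|,$$
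where $U$ runs over the neighborhoods of $x$.
\end{definition}

Clearly, $\osc(-f)=\osc(f)$, and $\osc(f\circ\varphi)\leq\osc(f)$ for continuous $\varphi$. The following properties are also immediate.
\begin{enumerate}[label=(O\arabic*)]
\item If $x_i\to x$, then $|\lim_i f(x_i)-f(x)|\leq\osc(f)$.
\item If $x\in\overline A$, then $\inf f(A)-\osc(f)\leq f(x)\leq\sup f(A)+\osc(f)$.
\item If $f(x)<\gamma$, then $f<\gamma+\osc(f)$ on a neighborhood of $x$. If $f(x)>\gamma$, then $f>\gamma-\osc(f)$ on a neighborhood of $x$.
\end{enumerate}

In regular spaces (O1) has a converse in which the size of the constant does not matter.

\begin{lemma}\label{test}
Let $(x_i)$ be a family in a regular space $X$ and $x\in X$. Suppose that there is $C>0$ such that $f(x)-\lim_i f(x_i)\leq C\osc(f)$ for all bounded $f\colon X\to\R$. Then $x_i\to x$.
\end{lemma}

\begin{proof}
Otherwise $x$ has an open neighborhood $W_0$ such that $x_i\notin W_0$ for almost all $i$. Fix an integer $n>C$ and open neighborhoods $W_1,\dots,W_n$ of $x$ with $\overline{W_k}\subseteq W_{k-1}$. Let $f$ be the sum of the characteristic functions of $W_1,\dots,W_n$. These sets have pairwise disjoint boundaries, so at any point at most one summand fails to be locally constant. Hence $\osc(f)\leq 1$. But $f(x)=n$ and $\lim_i f(x_i)=0$, a contradiction.
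\end{proof}

The next two lemmas are quantitative forms of Grothendieck's double limit argument~\cite{Gro}. For related estimates see~\cite{CMR}.

\begin{lemma}\label{double}
Let $S$ be a countably compact semitopological semigroup and $f\colon S\to\R$ be bounded. If $(a_n)$ and $(b_n)$ are sequences in $S$ such that $f(a_kb_n)\geq\alpha$ for $k<n$ and $f(a_kb_n)\leq\beta$ for $k>n$, then $\alpha-\beta\leq 2\osc(f)$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be cluster points of the two sequences. The closure of $\{t: f(t)\geq\alpha\}$ contains $a_kb$ for every $k$, and therefore it contains $ab$. In the same way, the closure of $\{t: f(t)\leq\beta\}$ contains every $ab_n$, and therefore $ab$. By (O2), $\alpha-\osc(f)\leq f(ab)\leq\beta+\osc(f)$.
\end{proof}

\begin{lemma}\label{shift}
Let $S$ be a countably compact semitopological semigroup, $f\colon S\to\R$ be bounded, and $(z_i)$ be any family in $S$. If $g$ is one of the functions
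$$t\mapsto\lim_i f(tz_i)\qquad\text{and}\qquad t\mapsto\lim_i f(z_it),$$
then $\osc(g)\leq3\osc(f)$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $g(t)=\lim_i f(tz_i)$. Put $\e=\osc(f)$ and suppose that $\osc(g)>3\e$. After replacing $f$ by $-f$ if necessary, we find $t\in S$ and $\delta>0$ such that $t$ lies in the closure of
$$P=\{s\in S: g(s)>\alpha\},\qquad\text{where }\alpha=g(t)+3\e+2\delta.$$
We choose $a_n\in P$ and $b_n\in S$ recursively so that
\begin{enumerate}[label=(\alph*)]
\item $f(a_nb_k)<g(t)+\delta+\e$ for $k<n$;
\item $f(tb_n)<g(t)+\delta$, and $f(a_kb_n)>\alpha$ for $k\leq n$.
\end{enumerate}
Suppose that the terms with indices less than $n$ have been chosen. By (b) and (O3), all points of some neighborhood of $t$ meet requirement (a). Since $t\in\overline P$, we can pick $a_n\in P$ in this neighborhood. Then $b_n=z_i$ satisfies (b) for almost all $i$.

Now Lemma~\ref{double} gives $2\e+\delta=\alpha-(g(t)+\delta+\e)\leq2\e$, which is impossible.
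\end{proof}

For compact semigroups, the following proposition is a form of Lawson's theorem on joint continuity at the identity~\cite{L1}. See~\cite{OK} for Tychonoff versions of that theorem.

\begin{proposition}\label{unit}
Let $S$ be a regular countably compact semitopological semigroup, $e\in S$ be an idempotent, and $(u_i)$ be a family in $eSe$ with $u_i\to e$. Then for every $z\in S$:
\begin{enumerate}[label=(\arabic*)]
\item a family $(z_i)$ in $eS$ converges to $z$ if and only if $u_iz_i\to z$;
\item a family $(z_i)$ in $Se$ converges to $z$ if and only if $z_iu_i\to z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (2) is assertion (1) for the opposite semigroup. To prove (1), fix a bounded $f\colon S\to\R$ and put
$$\e=\osc(f),\qquad\alpha=\lim_i f(z_i),\qquad\beta=\lim_i f(u_iz_i).$$
By (O1) and Lemma~\ref{test}, both implications will follow once we know that $|\alpha-\beta|\leq9\e$. As $f$ can be replaced by $-f$, it is enough to show that $\alpha-\beta\leq 9\e$.

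Let $g(t)=\lim_i f(tz_i)$ and $h(t)=\lim_i f(tu_iz_i)$. Then $g(e)=\alpha$ and $h(e)=\beta$. Fix $\delta>0$ and set $\alpha'=\alpha-3\e-\delta$, $\beta'=\beta+3\e+\delta$. By Lemma~\ref{shift} and (O3), there is an open neighborhood $V_0$ of $e$ on which $g>\alpha'$ and $h<\beta'$. Put $a_0=e$.

Let $n\geq1$, and suppose that we have open sets $V_0\supseteq\dots\supseteq V_{n-1}$ and points $a_k\in V_k\cap Se$ for $k<n$. Note that $a_{n-1}u_i\to a_{n-1}e=a_{n-1}$ and that all $a_k$ lie in $V_0$. Hence for almost all $i$,
$$a_{n-1}u_i\in V_{n-1},\qquad f(a_{n-1}u_iz_i)<\beta',\qquad f(a_kz_i)>\alpha'\ \text{ for all }k<n.$$
Take such an $i$ and put $a_n=a_{n-1}u_i\in Se$, $b_n=z_i$. Since $f(a_nb_n)<\beta'$, property (O3) provides an open set $V_n$ such that $a_n\in V_n\subseteq V_{n-1}$ and $f(tb_n)<\beta'+\e$ for all $t\in V_n$.

The resulting sequences satisfy $f(a_kb_n)>\alpha'$ for $k<n$. For $k>n$ we have $a_k\in V_n$, and so $f(a_kb_n)<\beta'+\e$. By Lemma~\ref{double}, $\alpha'-\beta'-\e\leq2\e$, that is, $\alpha-\beta\leq9\e+2\delta$. It remains to let $\delta$ tend to $0$.
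\end{proof}

\section{The continuity of inversion}\label{secinv}

We freely use the standard facts that in an inverse semigroup idempotents commute, $(xy)^{-1}=y^{-1}x^{-1}$, and $xex^{-1}$ is an idempotent whenever $e$ is (see~\cite[Chapter~5]{Howie}). Proposition~\ref{unit} implies that both operations are continuous up to multiplication by an idempotent.

\begin{lemma}\label{key}
Let $S$ be a regular countably compact inverse semitopological semigroup, and let $x_i\to x$ in $S$. Put $r=xx^{-1}$ and $d=x^{-1}x$.
\begin{enumerate}[label=(\arabic*)]
\item If $e_i\in E(S)$ and $e_ix_i=x_i$ for all $i$, then $e_ir\to r$ and $e_ix\to x$.
\item $dx_i^{-1}\to x^{-1}$, $x_i^{-1}r\to x^{-1}$ and $xx_i^{-1}x\to x$.
\item If $z_i\to z$, then $rx_iz_i\to xz$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elements $u_i=rx_ix^{-1}$ belong to $rSr$ and converge to $r$. Moreover,
$$(e_ir)u_i=re_ix_ix^{-1}=u_i\to r.$$
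Proposition~\ref{unit}(2) yields $e_ir\to r$. Multiplying by $x$ on the right, we get $e_ix\to x$.

(2) The idempotents $p_i=x_idx_i^{-1}$ satisfy $p_ix_i=x_id$, and so $p_i(x_id)=x_id$. Since $x_id\to x$, assertion (1) applied to the family $(x_id)$ shows that
\begin{equation}\label{pr}
rp_i=p_ir\to r.
\end{equation}
The elements $v_i=x^{-1}x_id$ belong to $dSd$ and converge to $d$. By~\eqref{pr},
$$v_i(dx_i^{-1})=x^{-1}p_i=x^{-1}(rp_i)\to x^{-1}r=x^{-1}.$$
So $dx_i^{-1}\to x^{-1}$ by Proposition~\ref{unit}(1). In the opposite semigroup this statement reads $x_i^{-1}r\to x^{-1}$. Finally, $xx_i^{-1}x=x(dx_i^{-1})x\to x$.

(3) Since $dz_i\to dz$, Proposition~\ref{unit}(1) gives $v_idz_i\to dz$. Therefore
$$(rp_i)(rx_iz_i)=rx_idz_i=x(v_idz_i)\to xdz=xz.$$
By~\eqref{pr}, the elements $rp_i$ of $rSr$ converge to $r$. One more application of Proposition~\ref{unit}(1) gives $rx_iz_i\to xz$.
\end{proof}

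\begin{corollary}\label{Eclosed}
In a regular countably compact inverse semitopological semigroup $S$ the set $E(S)$ is closed.
\end{corollary}

\begin{proof}
Let $e_i\in E(S)$ and $e_i\to x$. Lemma~\ref{key}(1) with $x_i=e_i$ gives $e_ix\to x$, while separate continuity gives $e_ix\to xx$.
\end{proof}

To prove Theorem~\ref{inv} we have to remove the factors $d$ and $r$ from Lemma~\ref{key}(2). We do so by applying that lemma a second time, at a cluster point of a suitable sequence of inverses.

\begin{proof}[{\bf Proof of Theorem~\ref{inv}}]
Let $S$ be a regular countably compact inverse semitopological semigroup and $x_i\to x$ in $S$. Fix a bounded $f\colon S\to\R$ and put $\e=\osc(f)$, $\alpha=\lim_i f(x_i^{-1})$. By Lemma~\ref{test}, it suffices to show that $f(x^{-1})-\alpha\leq13\e$.

Define
$$g(t)=\lim_j f(tx_j^{-1}),\qquad h(t)=\lim_i g(x_i^{-1}t).$$
Two applications of Lemma~\ref{shift} give $\osc(h)\leq9\e$. Let $r=xx^{-1}$ and $d=x^{-1}x$. By Lemma~\ref{key}(2), $xx_j^{-1}=x(dx_j^{-1})\to r$. Hence (O1) shows that $g(x_i^{-1}x)\geq f(x_i^{-1}r)-\e$ for every $i$. Since $x_i^{-1}r\to x^{-1}$, it follows that $h(x)\geq f(x^{-1})-2\e$. Applying (O1) to $h$, we obtain
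\begin{equation}\label{hest}
\lim_i h(x_i)\geq f(x^{-1})-11\e.
\end{equation}

Fix $\delta>0$ and put $\gamma=f(x^{-1})-11\e-\delta$. We construct a sequence $(b_n)$ in $S$ such that
\begin{enumerate}[label=(\alph*)]
\item $f(b_n)<\alpha+\delta$;
\item $h(b_n^{-1})>\gamma$;
\item $g(b_nb_k^{-1})>\gamma$ for $k<n$;
\item $f(b_mb_k^{-1}b_n)>\gamma$ for $k<m<n$.
\end{enumerate}
At step $n$ there are finitely many requirements, and $b_n=x_i^{-1}$ meets each of them for almost all $i$. For (a) this is the definition of $\alpha$, and for (b) it is~\eqref{hest}. For (c) it follows from the inequality $h(b_k^{-1})>\gamma$ secured at step $k$, and for (d) from the inequality $g(b_mb_k^{-1})>\gamma$ secured at step $m$.

Let $y$ be a cluster point of $(b_n)$, and let $F$ be the closure of the set $\{t: f(t)>\gamma\}$. By (d), $b_mb_k^{-1}y\in F$ whenever $k<m$. Hence $yb_k^{-1}y\in F$ for all $k$. Choose a free ultrafilter on $\w$ along which $b_k\to y$. By Lemma~\ref{key}(2), $yb_k^{-1}y\to y$ along this ultrafilter. Thus $y\in F$. Together with (a) and (O2), this gives
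$$\gamma-\e\leq f(y)\leq\alpha+\delta+\e.$$
So $f(x^{-1})-\alpha\leq13\e+2\delta$ for every $\delta>0$, and the theorem follows.
\end{proof}

\section{The joint continuity of multiplication}\label{secjoint}

By Theorem~\ref{inv}, inversion is continuous in the semigroups considered in Theorem~\ref{joint}. In particular, if $y$ is a cluster point of a sequence $(b_n)$, then $y^{-1}$ is a cluster point of $(b_n^{-1})$.

\begin{proof}[{\bf Proof of Theorem~\ref{joint}}]
(i) $\Ra$ (ii): The $\mathcal R$-classes are the fibers of the continuous map $x\mapsto xx^{-1}$.

(ii) $\Ra$ (iii): Let $x_i\to x$, and put $r_i=x_ix_i^{-1}$, $r=xx^{-1}$. Suppose that $(r_i)$ does not converge to $r$. Then there are open neighborhoods $O$ and $W$ of $r$ such that $\overline O\subseteq W$ and $r_i\notin W$ for almost all $i$. On the other hand, $r_ir\to r$ by Lemma~\ref{key}(1).

We choose a sequence $(b_n)$ in $S$ recursively. Write $e_n=b_nb_n^{-1}$, and let $P_n$ be the finite semilattice generated by $\{e_k:k<n\}$, with $P_0=\varnothing$. The requirements at step $n$ are:
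\begin{enumerate}[label=(\alph*)]
\item $e_n\notin W$;
\item $pr\in O$ for all $p\in P_{n+1}$;
\item $pb_nx^{-1}\in O$ for all $p\in P_n$;
\item $pb_mb_n^{-1}\in O$ for all $m<n$ and $p\in P_m$.
\end{enumerate}
The choice $b_n=x_i$ works for almost all $i$. This is clear for (a). For (b), note that $P_{n+1}=P_n\cup\{e_n\}\cup P_ne_n$, that $r_ir\to r\in O$, and that $pr_ir\to pr\in O$ for $p\in P_n$. For (c), use $px_ix^{-1}\to pr\in O$. For (d), Theorem~\ref{inv} gives $pb_mx_i^{-1}\to pb_mx^{-1}$, and this limit lies in $O$ by (c) at step $m$.

Let $e$ be a cluster point of $(e_n)$. It is an idempotent by Corollary~\ref{Eclosed}, and $e\notin\overline O$ by (a). Take an open neighborhood $U$ of $e$ with $\overline U\cap\overline O=\varnothing$. There are $n_0<n_1<\cdots$ such that the products $w_k=e_{n_0}\cdots e_{n_k}$ satisfy
$$w_k\in U\quad\text{and}\quad w_ke\in U\qquad(k\in\w).$$
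Indeed, $e_{n_0}$ can be taken from the neighborhood $\{t\in U: te\in U\}$ of $e$. Once $w_k$ is defined, $\{t: w_kt\in U\text{ and }w_kte\in U\}$ is a neighborhood of $e$, and we take $e_{n_{k+1}}$ from it.

Let $w$ and $y$ be cluster points of $(w_k)$ and $(b_{n_k})$, respectively. Then $w\in E(S)\cap\overline U$. For every $k$ the closed set $\{t: te_{n_k}=t\}$ contains all $w_l$ with $l\geq k$, so $we_{n_k}=w$. Consequently,
$$(wb_{n_k})(wb_{n_k})^{-1}=we_{n_k}w=w,$$
that is, $wb_{n_k}\in R_w$. As $R_w$ is closed, $wy\in R_w$. This means that $wyy^{-1}=w$, and so $wyy^{-1}\in\overline U$.

By (d), however, $w_kb_mb_n^{-1}\in O$ whenever $n_k<m<n$. Passing to cluster points in $n$, then in $m$ and then in $k$, we get $w_kb_my^{-1}\in\overline O$, $w_kyy^{-1}\in\overline O$ and $wyy^{-1}\in\overline O$. This contradicts the choice of $U$.

(iii) $\Ra$ (i): Let $x_i\to x$ and $z_i\to z$. We have to show that the elements $c_i=x_iz_i$ converge to $xz$. Put $r_i=x_ix_i^{-1}$ and $r=xx^{-1}$. Then $r_ic_i=c_i$. Also, $r_i\to r$ by (iii), and $rc_i\to xz$ by Lemma~\ref{key}(3).

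Fix a bounded $f\colon S\to\R$ and $\delta>0$. Put $\e=\osc(f)$, $\alpha=\lim_i f(c_i)$ and $g(t)=\lim_i f(tc_i)$. By (O1) and Lemma~\ref{shift},
$$\lim_i g(r_i)\geq g(r)-3\e\geq f(xz)-4\e.$$
Let $\gamma=f(xz)-4\e-\delta$. We can recursively choose indices $i_n$ so that
$$f(c_{i_n})<\alpha+\delta,\qquad g(r_{i_n})>\gamma,\qquad f(r_{i_k}c_{i_n})>\gamma\ \text{ for }k<n.$$
Let $y$ be a cluster point of $(c_{i_n})$, and let $F$ be the closure of $\{t: f(t)>\gamma\}$. Then $r_{i_k}y\in F$ for all $k$. Along a free ultrafilter for which $c_{i_k}\to y$, we have $r_{i_k}y\to y$ by Lemma~\ref{key}(1). Hence $y\in F$, and (O2) gives $\gamma-\e\leq f(y)\leq\alpha+\delta+\e$. Letting $\delta$ tend to $0$, we obtain $f(xz)-\alpha\leq6\e$. By Lemma~\ref{test}, $c_i\to xz$.
\end{proof}

\section{Chains of idempotents and compactness}\label{secchain}

This section is devoted to Theorem~\ref{compact}. We begin with semilattices.

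\begin{lemma}[Folklore]\label{mono}
In a countably compact semitopological semilattice, every nondecreasing sequence converges to its supremum and every nonincreasing sequence converges to its infimum. Every nonempty countable set $A$ has an infimum, which lies in the closure of the subsemilattice generated by $A$.
\end{lemma}

\begin{proof}
The sets $\{t: t\geq x\}$ and $\{t: t\leq x\}$ are closed for all $x$. Hence any cluster point of a nondecreasing sequence lies above all its terms and below all its upper bounds, so it is the supremum. In a countably compact space, a sequence with only one cluster point converges. Nonincreasing sequences are treated in the same way. If $A=\{a_n:n\in\w\}$, then $\inf A$ is the limit of the products $a_0\cdots a_n$.
\end{proof}

For Tychonoff Nyikos topological semilattices, the next proposition was proved in~\cite{Bar} with the help of the Stone--\v{C}ech compactification.

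\begin{proposition}\label{semil}
A regular countably compact semitopological semilattice $X$ without strictly monotone sequences of length $\w_1$ is compact.
\end{proposition}

\begin{proof}
By Corollary~\ref{clif}, $X$ is a topological semilattice. Suppose that an ultrafilter $\U$ on $X$ has no limit. For each $z\in X$ fix open neighborhoods $O_z$ and $W_z$ of $z$ such that $\overline{O_z}\subseteq W_z\notin\U$. Let $X^1$ be $X$ with a new identity $1$ adjoined. Define subsets of $X^1$ by
$$O(z,0)=O_z,\qquad O(z,k+1)=\big\{t\in X^1:\{u\in X: tu\in O(z,k)\}\in\U\big\}.$$

\begin{claim}\label{one}
$1\notin O(z,k)$ for all $z\in X$ and $k\in\w$.
\end{claim}

\begin{proof}
Suppose that $1\in O(z,k)$. Then $k\geq1$. Choose $u_n\in X\setminus W_z$ recursively so that $u_{n_1}\cdots u_{n_j}\in O(z,k-j)$ whenever $j\leq k$ and $n_1<\dots<n_j$. This is possible, because at each step the new term only has to lie in finitely many members of $\U$. A cluster point $y$ of $(u_n)$ lies outside $W_z$, while $y=y^k\in\overline{O_z}$. This is a contradiction.
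\end{proof}

By recursion on $\alpha<\w_1$ we choose a sequence $(u_{\alpha,n})_{n\in\w}$ in $X$ and a cluster point $y_\alpha$ of it. For $\gamma<\delta$ we write $z_{\gamma,\delta}=\inf\{y_\beta:\gamma\leq\beta<\delta\}$, which exists by Lemma~\ref{mono}. At stage $\alpha$ put $Z_\alpha=\{z_{\gamma,\delta}:\gamma<\delta\leq\alpha\}$, and let $T_\alpha$ be the submonoid of $X^1$ generated by all $u_{\beta,n}$ with $\beta<\alpha$. The sets
$$\{u\in X: tu\notin O(z,k)\},\qquad z\in Z_\alpha,\quad k\in\w,\quad t\in T_\alpha\setminus O(z,k+1),$$
form a countable subfamily of $\U$. We choose $(u_{\alpha,n})_{n\in\w}$ so that each of them contains $u_{\alpha,n}$ for all but finitely many $n$.

\begin{claim}\label{two}
If $z\in Z_\alpha$ and $\alpha\leq\beta_1<\dots<\beta_k$, then $y_{\beta_1}\cdots y_{\beta_k}\notin O_z$.
\end{claim}

\begin{proof}
Otherwise there are neighborhoods $V_j$ of $y_{\beta_j}$ with $V_1\cdots V_k\subseteq O_z$. By Claim~\ref{one}, the element $t_0=1$ is not in $O(z,k)$. Given $t_{j-1}\in T_{\beta_j}\setminus O(z,k-j+1)$, the choice made at stage $\beta_j$ provides $n$ such that $u_{\beta_j,n}\in V_j$ and
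$$t_j:=t_{j-1}u_{\beta_j,n}\in T_{\beta_j+1}\setminus O(z,k-j).$$
After $k$ steps we arrive at $t_k\in V_1\cdots V_k\setminus O_z$, a contradiction.
\end{proof}

By our hypothesis, every monotone sequence of length $\w_1$ in $X$ is eventually constant. For fixed $\gamma$ the elements $z_{\gamma,\delta}$ do not increase with $\delta$, so they are eventually equal to some $z_\gamma$. The elements $z_\gamma$ do not decrease with $\gamma$, so they are eventually equal to some $z$. Thus there are $\gamma<\alpha<\delta<\w_1$ with $z=z_{\gamma,\alpha}=z_{\alpha,\delta}$. The first equality gives $z\in Z_\alpha$. By the second one and Lemma~\ref{mono}, the neighborhood $O_z$ of $z$ contains a finite product of elements $y_\beta$ with $\beta\geq\alpha$. This contradicts Claim~\ref{two}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{compact}}]
Clearly (i) implies (ii), and (iii) implies (iv) by Corollary~\ref{Eclosed} and Proposition~\ref{semil}.

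(ii) $\Ra$ (iii): Let $(e_\alpha)_{\alpha<\w_1}$ be strictly increasing in $E(S)$; the decreasing case is the same with infima in place of suprema. By Corollary~\ref{Eclosed}, Lemma~\ref{mono} applies to $E(S)$. Put $\varphi(\alpha)=\sup_{\beta<\alpha}e_\beta$ if $\alpha$ is a nonzero limit ordinal, and $\varphi(\alpha)=e_\alpha$ otherwise. The map $\varphi\colon\w_1\to S$ is strictly increasing, and it is continuous by Lemma~\ref{mono}. It is closed, because countably compact subspaces of a first-countable space are closed. So $\varphi$ is a closed embedding, contrary to (ii).

(iv) $\Ra$ (i): Let $\U$ be an ultrafilter on $S$. For $B\subseteq S$ put
\begin{align*}
\rho(B)&=\big\{a\in S:\{b\in S: ab^{-1}\in B\}\in\U\big\},\\
\lambda(B)&=\big\{a\in S:\{b\in S: a^{-1}b\in B\}\in\U\big\}.
\end{align*}
The maps $\rho$ and $\lambda$ preserve the Boolean operations, so $\mathcal V=\{B:\rho(B)\in\U\}$ and $\mathcal W=\{B:\lambda(B)\in\U\}$ are ultrafilters on $S$.

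\begin{claim}\label{three}
Let $A_n\in\U$ for $n\in\w$, and let $(B_n)$ and $(C_n)$ be nonincreasing sequences in $\mathcal V$ and $\mathcal W$, respectively. Then there are $a_n\in A_n$ such that every cluster point $y$ of $(a_n)$ satisfies $yy^{-1}\in\bigcap_n\overline{B_n}$ and $y^{-1}y\in\bigcap_n\overline{C_n}$.
\end{claim}

\begin{proof}
Choose $a_n\in A_n\cap\rho(B_n)\cap\lambda(C_n)$ recursively so that $a_ma_n^{-1}\in B_m$ and $a_m^{-1}a_n\in C_m$ for all $m<n$. By Theorem~\ref{inv}, $y^{-1}$ is a cluster point of $(a_n^{-1})$. It remains to pass to cluster points first in $n$ and then in $m$.
\end{proof}

The claim, applied to constant sequences, shows that the closure of each member of $\mathcal V$ or $\mathcal W$ meets the compact set $E(S)$. Hence $\mathcal V$ and $\mathcal W$ converge to some idempotents $r$ and $d$. Let $(B_n)$ and $(C_n)$ be nonincreasing neighborhood bases at $r$ and $d$. Claim~\ref{three} yields a sequence of points $a_n\in\rho(B_n)$ with a cluster point $y$ such that $yy^{-1}=r$ and $y^{-1}y=d$.

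We show that $\U$ converges to $y$. Fix $A\in\U$ and apply Claim~\ref{three} again, now to the sets
$$A_n=\{b\in A: a_mb^{-1}\in B_m\text{ for all }m\leq n\}\in\U.$$
We obtain a sequence of points $b_n\in A_n$ with a cluster point $z\in\overline A$ such that $zz^{-1}=r$ and $z^{-1}z=d$. Since $a_mb_n^{-1}\in B_m$ for $m\leq n$, we get $a_mz^{-1}\in\overline{B_m}$ for all $m$, and then $yz^{-1}=r$. Therefore
$$y=yd=yz^{-1}z=rz=z\in\overline A.$$
So every ultrafilter on $S$ converges, and $S$ is compact.
\end{proof}

The space $\w_1$ is neither separable nor perfectly normal, which gives the following.

\begin{corollary}
A Nyikos inverse semitopological semigroup is compact if it is hereditarily separable or perfectly normal.
\end{corollary}

\section{Proof of the main theorem and concluding remarks}\label{secmain}

We need two known results. The first one comes from~\cite{Rez}; it is stated in this form in~\cite[Theorem~2.2]{BDG}. For the second one see~\cite{PS} or~\cite[Chapter~IV]{Arh}. By $C_p(K)$ we denote the set $C(K)$ of continuous real-valued functions on $K$ with the topology of pointwise convergence.

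\begin{theorem}[Reznichenko]\label{Rez}
The multiplication of a pseudocompact topological semigroup $S$ extends to a separately continuous semigroup operation on $\beta S$.
\end{theorem}

\begin{theorem}[Preiss, Simon]\label{PS}
Let $Y$ be an Eberlein compact space, that is, a compact subspace of $C_p(K)$ for some compact space $K$. Then every pseudocompact subspace of $Y$ is closed.
\end{theorem}

\begin{lemma}\label{approx}
Let $S$ be a dense pseudocompact inverse subsemigroup of a compact semitopological semigroup $T$. For every $c\in T$ there are $b\in T$ and a family $(s_i)$ in $S$ such that $cbc=c$ and
$$s_i\to c,\qquad s_i^{-1}\to b,\qquad s_is_i^{-1}\to cb,\qquad s_i^{-1}s_i\to bc.$$
\end{lemma}

\begin{proof}
Let $T^1$ be $T$ with an isolated identity adjoined. Given a nonempty finite set $F\subseteq C(T)$, consider the compact space $K=T^1{\times}F{\times}\{0,1\}$ and the map $\Phi\colon T\to C_p(K)$ defined by
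$$\Phi(x)(t,f,0)=f(xt),\qquad\Phi(x)(t,f,1)=f(tx).$$
Separate continuity of multiplication shows that $\Phi$ is well defined and continuous. Thus $\Phi(S)$ is a dense pseudocompact subspace of the Eberlein compact space $\Phi(T)$. By Theorem~\ref{PS}, $\Phi(S)=\Phi(T)$. So there is $s_F\in S$ such that
\begin{equation}\label{same}
f(s_Ft)=f(ct)\quad\text{and}\quad f(ts_F)=f(tc)\qquad\text{for all }f\in F,\ t\in T^1.
\end{equation}

On the set of all such $F$ fix an ultrafilter which contains $\{F: f\in F\}$ for each $f\in C(T)$. Taking $t=1$ in~\eqref{same}, we see that $s_F\to c$. Since $T$ is compact, $(s_F^{-1})$ converges to some $b\in T$. For each $f\in C(T)$ and almost all $F$, formula~\eqref{same} gives
\begin{gather*}
f(s_Fs_F^{-1})=f(cs_F^{-1}),\qquad f(s_F^{-1}s_F)=f(s_F^{-1}c),\\
f(s_Fs_F^{-1}c)=f(s_Fs_F^{-1}s_F)=f(s_F)=f(c).
\end{gather*}
The first line shows that $s_Fs_F^{-1}\to cb$ and $s_F^{-1}s_F\to bc$. Passing to the limit in the second line, we get $f(cbc)=f(c)$ for all $f\in C(T)$. Hence $cbc=c$.
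\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{dense}}]
Let $S$ be a dense pseudocompact inverse subsemigroup of a compact semitopological semigroup $T$. By Lemma~\ref{approx}, $c\in cTc$ for every $c\in T$. So, by~\cite[Theorem~5.1.1]{Howie}, we only have to check that idempotents of $T$ commute. Separate continuity implies that any two elements of the closure $\overline{E(S)}\subseteq T$ commute. Hence it is enough to show that each idempotent $c$ of $T$ lies in $\overline{E(S)}$.

Take $b$ from Lemma~\ref{approx} and put $p=cb$, $q=bc$. Both elements belong to $\overline{E(S)}$, so $pq=qp$. From $cbc=c$ we get $pc=c=cq$, and from $cc=c$ we get $cp=p$ and $qc=q$. Therefore
$$p=cp=cqp=cpq=pq\qquad\text{and}\qquad q=qc=qpc=pqc=pq.$$
Thus $p=q$ and $c=pc=qc=q\in\overline{E(S)}$.
\end{proof}

\begin{proof}[{\bf Proof of Main Theorem~\ref{main}}]
Assertion (i) is contained in Theorem~\ref{inv}.

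(ii) By Theorem~\ref{Rez}, $\beta S$ is a compact semitopological semigroup containing $S$ as a subsemigroup. It is inverse by Theorem~\ref{dense}, and its inversion is continuous by Theorem~\ref{inv}. As inverses are unique, the inversion of $\beta S$ extends that of $S$. Hence $S$ is a topological inverse semigroup.

Now the map $x\mapsto xx^{-1}$ is continuous on $S$, so it has a continuous extension $\pi\colon\beta S\to\beta S$. Given $c\in\beta S$, take $b$ and $(s_i)$ from Lemma~\ref{approx}. The continuity of inversion in $\beta S$ gives $b=c^{-1}$, and therefore
$$\pi(c)=\lim_i s_is_i^{-1}=cb=cc^{-1}.$$
So $\beta S$ satisfies condition (iii) of Theorem~\ref{joint}, and is a topological inverse semigroup.
\end{proof}

By Main Theorem~\ref{main}, pseudocompact inverse topological semigroups have every property of compact topological inverse semigroups that is inherited by inverse subsemigroups. For instance, the bicyclic monoid $\langle p,q\mid qp=1\rangle$ embeds neither into a compact topological semigroup~\cite{AHK} nor into a countably compact topological inverse semigroup~\cite{GRe}. Hence we obtain the following.

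\begin{corollary}\label{bicyclic}
An inverse topological semigroup which is pseudocompact, or regular and countably compact, contains no copy of the bicyclic monoid.
\end{corollary}

The next example adapts Nov\'ak's construction~\cite{Nov}. It shows that Main Theorem~\ref{main}(ii) covers semigroups $S$ for which $\beta S{\times}\beta S$ is not the Stone--\v{C}ech compactification of $S{\times}S$.

\begin{example}\label{square}
There is a Tychonoff countably compact topological semilattice whose square is not pseudocompact.

The space $\beta\w$ has at most $2^{\mathfrak c}$ closed subsets, and each infinite one has cardinality $2^{\mathfrak c}$ (see~\cite[Section~3.6]{Eng}). By transfinite recursion, split $\beta\w\setminus\w$ into two sets $A_0$, $A_1$, each of which meets every infinite closed subset of $\beta\w$. Let $H$ be the compact topological semilattice of nonempty closed subsets of $\beta\w$, with the Vietoris topology and the operation of union. For $j\in\{0,1\}$ the set
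$$X_j=H\setminus\big\{\{p\}:p\in A_j\big\}$$
is a subsemilattice of $H$.

To see that $X_j$ is countably compact, take distinct $F_n\in X_j$, $n\in\w$. After passing to a subsequence, we can pick distinct points $p_n\in F_n$. The cluster points of $(p_n)$ form an infinite closed set, so $p_n\to p$ along some free ultrafilter, where $p\in A_{1-j}$. The limit of $(F_n)$ in $H$ along this ultrafilter contains $p$, and so it belongs to $X_j$.

The points $(\{n\},\{n\})$, $n\in\w$, are isolated in $H{\times}H$. They accumulate only at points $(\{p\},\{p\})$ with $p\in\beta\w\setminus\w$, and none of these lies in $X_0{\times}X_1$. Hence $X_0{\times}X_1$ is not pseudocompact. Let $X$ be the topological sum of the semilattices $X_0$, $X_1$ and $\{0\}$, where the product of elements from different summands is $0$. Then $X$ is a Tychonoff countably compact topological semilattice, and $X{\times}X$ has the clopen subspace $X_0{\times}X_1$, which is not pseudocompact.
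\end{example}

Let us comment on the hypotheses of our theorems.
\begin{enumerate}[label=(\arabic*)]
\item Regularity is needed in Main Theorem~\ref{main}(i) and Theorem~\ref{inv}, by~\cite[Example~1]{BG}. It is needed even for groups: Trianon Fraga and Rodrigues~\cite{TR} obtained in ZFC a countably compact group with continuous multiplication and discontinuous inversion.
\item Korovin~\cite{Kor} constructed a pseudocompact semitopological group which is not a topological group. So Main Theorem~\ref{main}(ii) fails for separately continuous multiplication, and Theorem~\ref{joint} fails for pseudocompact semigroups.
\item Local compactness cannot replace countable compactness. In the inverse topological semigroup $([0,\infty),\cdot)$ inversion is discontinuous at $0$.
\item For semigroups that are not inverse, Corollary~\ref{bicyclic} fails, and so does the continuous extension of multiplication to $\beta S$. Indeed, by~\cite{BDG} and~\cite{TR} some Tychonoff countably compact topological semigroup contains the bicyclic monoid.
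\item Pseudocompactness is needed in Theorem~\ref{dense}. Let $T$ consist of an isolated point $0$ and a sequence of distinct isolated points $e_n$ together with its limit $z$. Put $e_ne_n=e_n$ and let all other products be $0$. Then $T$ is a compact semitopological semigroup with the dense subsemilattice $T\setminus\{z\}$, but $z\notin zTz$.
\end{enumerate}

A space is \emph{feebly compact} if every locally finite family of nonempty open sets in it is finite. Both kinds of spaces in Main Theorem~\ref{main} are regular and feebly compact. Our arguments do not reach this larger class, which has recently been studied for semitopological groups in~\cite{Rez2}. So the following question remains open.

\begin{problem}
Is inversion continuous in every regular feebly compact inverse topological semigroup?
\end{problem}

\end{document}
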